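\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[theorem]{Remark}
\newtheorem{ex}[theorem]{Example}

\newcommand{\CC}{\mathbb C}
\newcommand{\RR}{\mathbb R}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\PP}{\mathbb P}
\newcommand{\calo}{\mathcal O}
\newcommand{\vv}{\mathfrak v}
\newcommand{\mm}{\mathfrak m}
\newcommand{\ee}{\mathfrak e}
\newcommand{\gl}{\mathfrak{gl}}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\Spec}{Spec}

\title{Generic estimation algebras and the Weyl algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The estimation algebra of a nonlinear filtering problem on $\RR^n$ with
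polynomial coefficients is a Lie subalgebra of the Weyl algebra $W_n$.
Hazewinkel conjectured that it is generically the whole of $W_n$. We settle
this question for signals with nondegenerate noise. When $n\ge2$ the
conjecture holds on a Zariski open set of systems, provided that the sensors
are allowed to have degree at least $2n+1$. When the diffusion coefficient is
constant, one very general sensor of degree at least three is enough, in every
dimension and for every polynomial drift. When $n=1$ and the diffusion
coefficient is not constant, the estimation algebra is never the whole Weyl
algebra.
\end{abstract}

\maketitle

\section{Introduction}

The conditional density of a diffusion observed in white noise satisfies, after
rescaling, a linear stochastic partial differential equation. Brockett, Clark
and Mitter \cite{Br,BC,Mi} proposed to study it through the Lie algebra
generated by its coefficients. For the system
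\begin{equation}\label{system}
dx_t=f(x_t)\,dt+G(x_t)\,dw_t,\qquad
dy^{l}_t=h^{l}(x_t)\,dt+dv^{l}_t\quad(1\le l\le p),
\end{equation}
where $x_t\in\RR^n$ and $w$, $v$ are independent Brownian motions of dimensions
$m$ and $p$, this \emph{estimation algebra} $E$ is generated by the sensors
$h^1,\dots,h^p$, acting by multiplication, and by the operator
\begin{equation}\label{zakai}
L=\frac12\sum_{i,j}\partial_i\partial_j\circ a_{ij}-\sum_i\partial_i\circ f_i
-\frac12\sum_l (h^l)^2,\qquad a=GG^T .
\end{equation}
Brockett's homomorphism principle predicts that a finite-dimensional recursive
filter for any conditional statistic gives a representation of $E$ by vector
fields on the state space of the filter.

Much work has been devoted to the case when $E$ is finite-dimensional, as it is
for the Kalman--Bucy filter. Yau and Hu \cite{YH} completed the classification
of such algebras of maximal rank; see \cite{SY,JY,NM} for smaller rank and
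\cite{KSY} for signals on compact manifolds. The opposite extreme was discovered
by Hazewinkel and Marcus \cite{HM}. If the coefficients of \eqref{system} are
polynomials then $E$ lies in the Weyl algebra
$W_n=\RR\langle x_1,\dots,x_n,\partial_1,\dots,\partial_n\rangle$, and they
showed by direct calculation that $E=W_n$ in several examples of small
dimension, including the cubic sensor. They also proved that no nonzero quotient
of the Lie algebra $W_n$ can be realised by vector fields on a
finite-dimensional manifold. These results underlie the proof in \cite{HMS} that
no nonconstant statistic of the cubic sensor has a finite-dimensional filter.

Such examples led Hazewinkel to conjecture that $E=W_n$ for almost all
polynomial $f$, $G$ and $h^1,\dots,h^p$ (see \cite{Ha}). One cannot deduce this
from an example by semicontinuity, since a combination of brackets which
produces a given operator for one system usually acquires extra terms when the
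system is perturbed.

Let $\mathcal P$ be the vector space of systems \eqref{system} in which $f$, $G$
and the $h^l$ have degrees at most $d_f$, $d_G$ and $d_h$. We assume that
$m\ge n$, so that the noise of a general system is nondegenerate at a general
point. Our main result is the following.

\begin{theorem}\label{main}
Let $m\ge n\ge1$, $p\ge1$ and $d_f\ge0$.
\begin{enumerate}
\item[(i)] Suppose either that $d_G=0$ and $d_h\ge3$, or that $n\ge2$,
$d_G\ge1$ and $d_h\ge2n+1$. Then $E=W_n$ for all systems in a nonempty Zariski
open subset of $\mathcal P$.
\item[(ii)] If $n=1$ and $G$ is not constant then $E\ne W_1$, whatever the drift
and the sensors.
\end{enumerate}
\end{theorem}

In fact the drift plays almost no part in (i). We call a point of a parameter
space \emph{very general} if it lies outside a suitable countable union of
proper algebraic subsets.

\begin{theorem}\label{drift}
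In each of the following cases $E=W_n$ for every polynomial drift $f$ and all
polynomials $h^2,\dots,h^p$:
\begin{enumerate}
\item[(A)] $a$ is constant and invertible, and $h^1$ is very general of degree
$d\ge3$;
\item[(B)] $m\ge n\ge2$, and $(G,h^1)$ is very general among pairs of degrees
$d_G\ge1$ and $d\ge2n+1$.
\end{enumerate}
There is one proviso: in case \textup{(B)} with $m=n=2$ we assume that $f$ is
not a multiple of the vector $\dv a=(\sum_j\partial_ja_{ij})_i$ at any of the
finitely many complex zeros of $a$.
\end{theorem}

\begin{rem}
The bound $d\ge3$ in (A) is sharp (Example \ref{quadratic}). We do not claim
that the bound in (B) is sharp, and we leave open the case $m<n$ of degenerate
noise.
\end{rem}

The proof has two stages. First we show that $E$ contains a nonzero ideal of
the polynomial ring. Following an idea of Razmyslov \cite{Ra}, we use alternating
identities to make a Lie algebra of vector fields attached to $E$ into a module
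over a ring $R$ of functions. Growth at infinity shows that $\CC^n\to\Spec R$ is
finite, and a covering space argument shows that it is birational. The strategy
of finding a module first and enlarging it by transitivity is familiar from the
work of Kaliman and Kutzschebauch \cite{KK} on the density property. In the
second stage the ideal gives a simple associative algebra inside $E$, which we
enlarge to $W_n$ using a theorem of Herstein and Bernstein's inequality.

The paper is organised as follows. In \S2 we fix notation and state four
conditions on the diffusion matrix and a single sensor. The two stages of the
proof occupy \S3 and \S4. In \S5 we verify the conditions and prove Theorems
\ref{main} and \ref{drift}, and \S6 contains consequences and examples.

\section{Estimation algebras and gradient vector fields}

The equality $E=W_n$ can be checked after complexification, so from now on we
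work over $\CC$. Let $\calo=\CC[x_1,\dots,x_n]$, let $W$ be the complex Weyl
algebra, and let $W^{\le j}$ be the space of operators of order at most $j$.
Recall that $W$ is a simple ring without zero divisors. All vector fields have
polynomial coefficients. We consider any operator
\[
L=\frac12\sum_{i,j}a_{ij}\partial_i\partial_j+\sum_ib_i\partial_i+\eta\in W
\]
with $a$ symmetric; for \eqref{zakai} we have $b=\dv a-f$. Put
\[
\Gamma(\varphi,\psi)=[[L,\varphi],\psi]
=\sum_{i,j}a_{ij}\,\partial_i\varphi\,\partial_j\psi ,
\qquad \nabla\varphi=\Gamma(\varphi,\cdot\,).
\]
The vector field $\nabla\varphi$ is the symbol of $[L,\varphi]$. The use of
$\Gamma$ to study the functions in an estimation algebra goes back to Ocone
\cite{Oc}.

Fix $h\in\calo$ of degree $d\ge3$. Let $F$ be the smallest subspace of $\calo$
which contains $h$ and is closed under $\Gamma$. Let $F'\subseteq F$ be the span
of $\Gamma(F,F)$, and let $\vv$ be the Lie algebra generated by the vector
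fields $\nabla\varphi$ with $\varphi\in F$. Then $\vv(F)\subseteq F'$. A Lie
algebra containing $L$ and $h$ contains $F$, and contains a first order operator
with any given symbol in $\vv$.

For $k\ge0$ let $h_k=(\nabla h)^k(h)$. This has degree at most
$d_k=d+k(d+\deg a-2)$, and lies in $F'$ if $k\ge1$. We write $h_k^\infty$ for
its homogeneous part of degree $d_k$. We will use the following conditions on
$(a,h)$.

\begin{enumerate}
\item[(C1)] At some point where $a$ is invertible, every $3$-jet of a vector
field is the $3$-jet of an element of $\vv$.
\item[(C2)] For every $k_0$, the only common zero of the forms $h_k^\infty$ with
$k\ge k_0$ is the origin.
\item[(C3)] $\vv$ spans the tangent space at all but finitely many points of
$\CC^n$.
\item[(C4)] $dh$ has at least two zeros, and
$\sum a_{ij}\partial_i\partial_jh$ takes distinct values at distinct zeros of
$dh$.
\end{enumerate}

\begin{lemma}\label{stable}
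Let $M\ne0$ be a subspace of $\calo$ which is stable under a set of vector
fields spanning the tangent space at $x$. Then some element of $M$ is nonzero at
$x$.
\end{lemma}

\begin{proof}
If a nonzero polynomial vanishes at $x$ then one of the vector fields lowers its
order of vanishing there.
\end{proof}

If an ideal is stable under a vector field, then its zero set and the
irreducible components of that set are invariant under the local flow. The same
holds for the locus where a Lie algebra of vector fields fails to span the
tangent space, with respect to any element of that Lie algebra. A vector field
vanishes at each point of a finite invariant set.

\section{Ideals of functions}

The aim of this section is to prove

\begin{theorem}\label{ideal}
If $n\ge2$ and \textup{(C1)--(C4)} hold, then $F$ contains a nonzero ideal of
$\calo$.
\end{theorem}

\subsection{Multipliers}

Let $R=\{c\in\calo: c\vv\subseteq\vv\}$. This is a subalgebra of $\calo$, and it
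is stable under $\vv$ because $Y(c)Y'=[Y,cY']-c[Y,Y']$. We find elements of $R$
using two results on polynomial identities.

\begin{enumerate}
\item[(P1)] (Razmyslov \cite[Theorem 12.1]{Ra}.) Let $\mathfrak s$ be a complex
simple Lie algebra of dimension $N$. There is a multilinear associative
polynomial $P$, whose variables fall into groups of $N$ and which is alternating
in each group, whose values on $\ad\mathfrak s\subseteq\mathrm{End}(\mathfrak s)$
are scalars and are not all zero.
\item[(P2)] (Formanek \cite{Fo}, Razmyslov \cite{Ra}.) There is a multilinear
associative polynomial of positive degree whose values on $n\times n$ matrices
are scalars and are not all zero.
\end{enumerate}

\begin{lemma}\label{mult}
If \textup{(C1)} holds then there is $c\in R$ with $\Gamma(c,c)\ne0$.
\end{lemma}

\begin{proof}
Apply (P1) to the algebra $\mathfrak s\cong\mathfrak{sl}_{n+1}$ of projective
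vector fields on $\CC^n$, so that $N=n^2+2n$. For arbitrary vector fields $Y_i$
let $\Phi=P(\ad Y_1,\ad Y_2,\dots)$. We claim that $(\Phi Y')(x)$ depends only on
$Y'(x)$ and on the $2$-jets of the $Y_i$ at $x$.

We may take $x=0$. Give the monomial vector field $x^\alpha\partial_i$ weight
$|\alpha|-1$. When all the arguments are monomial, $(\Phi Y')(0)$ vanishes unless
their weights add up to $-1$ and the arguments in each group are distinct. There
are $n$ monomial fields of weight $-1$ and $n^2$ of weight $0$. So the weights in
each group add up to at least $0$, and if the sum is $0$ then they are all at
most $1$. Hence each group has total weight $0$ and $Y'$ has weight $-1$, which
proves the claim.

Thus $\Phi$ is a matrix with entries in $\calo$, and its construction commutes
with affine changes of coordinates. The possible values of $\Phi(0)$ span a
conjugation invariant space of matrices, which contains the identity by (P1).
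This space consists either of the scalars or of all matrices. In the second case
we substitute several operators $\Phi$ into the polynomial of (P2). In both cases
we obtain a function $\Psi=\Psi(Y_1,\dots,Y_r)\in\calo$, not always zero, whose
value at a point depends only on the $2$-jets of the $Y_i$ there, and such that
multiplication by $\Psi$ is a polynomial in the operators $\ad Y_i$.

We can prescribe $2$-jets at two points so that $\Psi$ vanishes at one of them
but not at the other, so $d\Psi$ is not always zero. By affine invariance, any
nonzero covector at any point is a value of $d\Psi$ for suitable $Y_i$. Take a
covector which is not isotropic for $a$ at the point given by (C1), and replace
the $Y_i$ by elements of $\vv$ with the same $3$-jets there. Then $c=\Psi$ has
the required properties.
\end{proof}

Let $K\subseteq\CC(x_1,\dots,x_n)$ be the field of fractions of $R$.

\begin{prop}\label{finite}
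Suppose that $n\ge1$ and that \textup{(C1)--(C3)} hold. Then $\calo$ is a finite
$R$-module, and the ratio of any two nonzero elements of $F'$ lies in $K$. If
$K=\CC(x_1,\dots,x_n)$ then $F$ contains a nonzero ideal of $\calo$.
\end{prop}

\begin{proof}
Since $c\,\Gamma(\varphi,\psi)=(c\nabla\varphi)(\psi)$ we have
$RF'\subseteq F'$. So for $c\in R$ and $\varphi\in F'$ the vector field
\[
\varphi\nabla c=\nabla(c\varphi)-c\nabla\varphi
\]
lies in $\vv$, and applying it to $c$ gives $\varphi\,\Gamma(c,c)\in R$. By Lemma
\ref{mult} the space
\[
M=\{\mu\in\calo:\mu F'\subseteq R\}
\]
is therefore nonzero. This proves the assertion about ratios.

The space $M$ is stable under $\vv$, because
$Y(\mu)\varphi=Y(\mu\varphi)-\mu Y(\varphi)$. By Lemma \ref{stable} and (C3)
there are $\mu_1,\dots,\mu_s\in M$ with only finitely many common zeros. The
ideal which they generate contains a nonzero polynomial in each single variable,
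so $\max_i|\mu_i(x)|\ge|x|^{-\nu}$ for some $\nu$ and all large $|x|$. By (C2)
we can choose finitely many $k\ge1$ with $d_k>\nu$ such that the forms
$h_k^\infty$ have no common zero except the origin. The elements $\mu_ih_k$ of
$R$ then define a polynomial map on $\CC^n$ which is proper, and hence finite.
So $\calo$ is a finite $R$-module.

If $K=\CC(x_1,\dots,x_n)$, a common denominator $c\in R$ for a set of module
generators satisfies $c\calo\subseteq R$, and then $ch_1\calo\subseteq F'$. Here
$h_1\ne0$ by (C2).
\end{proof}

\subsection{Birationality}

\begin{proof}[Proof of Theorem \ref{ideal}]
By Proposition \ref{finite} and the Artin--Tate lemma, $\tilde R=\calo\cap K$ is
a finitely generated normal domain and $\pi:\CC^n\to\Spec\tilde R$ is finite. It
is enough to show that $\pi$ has degree one.

The ring $\tilde R$ is stable under $\vv$, and hence so is the nonzero ideal of
$\calo$ generated by the Jacobian determinants of $n$-tuples of elements of
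$\tilde R$. By Lemma \ref{stable} and (C3), $\pi$ is unramified outside a finite
set, and it is \'etale there because its target is normal. The complement of a
finite subset of $\CC^n$ is simply connected, as $n\ge2$. So $\pi$ is Galois, and
its group acts on $\CC^n$ by polynomial automorphisms, freely outside a finite
set. Let $\sigma$ be an element of this group. It preserves every vector field in
$\vv$, since these preserve $K$ and are determined by their restrictions to $K$.

Ratios of elements of $F'$ lie in $K$, so there is a rational function $\theta$
with $\varphi\circ\sigma=\theta\varphi$ for all $\varphi\in F'$. By (C2) the
elements of $F'$ have only finitely many common zeros, so $\theta$ has neither
zeros nor poles in codimension one and is a nonzero constant. Again by (C2), the
maximum of $|h_k(x)|^{1/d_k}$ over a suitable finite set of $k\ge1$ is comparable
to $|x|$ for large $|x|$. Hence $\sigma$ has linear growth and is affine. Let $A$
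be its linear part.

The invariance of $\nabla\varphi$ means that
\begin{equation}\label{inv}
A\,a(x)\,d\varphi(x)=a(\sigma x)\,d\varphi(\sigma x)\qquad(\varphi\in F).
\end{equation}
For $\varphi\in F'$ we also have $A^Td\varphi(\sigma x)=\theta\,d\varphi(x)$.
These differentials span the cotangent space at a general point, since finitely
many $h_k$ define a finite map. Thus $a(\sigma x)=\theta^{-1}Aa(x)A^T$. As $a$ is
invertible at a general point, \eqref{inv} for $\varphi=h$ now gives
$A^Tdh(\sigma x)=\theta\,dh(x)$, so $\sigma$ permutes the zeros of $dh$.

The affine map $\sigma$ preserves the divergence of $\nabla h$, which equals
$\sum a_{ij}\partial_i\partial_jh$ at a zero of $dh$. By (C4) it therefore fixes
two distinct points, and so fixes a line pointwise. Hence $\sigma$ is the
identity.
\end{proof}

\section{From ideals of functions to the Weyl algebra}

In this section $E$ is any Lie subalgebra of $W$ containing $L$, and $Z$ is the
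set of points where the symbols of the first order operators in $E$ fail to span
the tangent space. We assume throughout the section that
\begin{equation}\label{standing}
\det a\not\equiv0,\qquad Z\text{ is finite},\qquad
u\calo\subseteq E\ \text{ for some }u\in\calo\setminus\{0\}.
\end{equation}

\begin{theorem}\label{criterion}
If \eqref{standing} holds and $a(x)\ne0$ for every $x\in Z$, then $E=W$.
\end{theorem}

\subsection{The bimodule generated by $E$}

Let $B$ be the span of the operators $\varphi X\psi$ with $X\in E$ and
$\varphi,\psi\in\calo$.

\begin{lemma}\label{difference}
We have $u^2\,[x_1,[x_1,X]]\,u\in E$ for all $X\in B$.
\end{lemma}

\begin{proof}
Let $\calo\otimes\calo$ act on $W$ by $(\varphi\otimes\psi)X=\varphi X\psi$, and
let $\mathcal R$ be the subalgebra of elements which preserve $E$. Put
$\delta g=g\otimes1-1\otimes g$. Then $\delta\varphi\in\mathcal R$ for
$\varphi\in u\calo$. For $\varphi,\psi\in u\calo$ and any $g\in\calo$ we have
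\[
\delta(g\varphi)\,\delta\psi-\delta\varphi\,\delta(g\psi)
=\delta g\,(\psi\otimes\varphi-\varphi\otimes\psi).
\]
So $\delta g\,(u\otimes u)\,s\in\mathcal R$ for every $g\in\calo$ and every skew
tensor $s$.

Let $t=\delta x_1$ and $\varphi\in u\calo$. The product
$\delta\varphi\,(u\otimes u)\,ts$ lies in $\mathcal R$ when $s$ is skew (take
$g=x_1$), and also when $s$ is symmetric (take $g=\varphi$, noting that $ts$ is
skew). Thus $\mathcal R$ contains the ideal generated by all the elements
$\delta\varphi\,(u\otimes u)\,t$. Since
$\delta(ux_1)-(1\otimes x_1)\,\delta u=(u\otimes1)t$, this ideal contains
$(u^2\otimes u)t^2$, and the lemma follows.
\end{proof}

Let $\ee\subseteq\calo[\xi_1,\dots,\xi_n]$ be the span of the principal symbols of
elements of $E$. It is stable under Poisson bracket with
$H=\frac12\sum a_{ij}\xi_i\xi_j$. For $x\in\CC^n$ let $S(x)\subseteq\CC[\xi]$ be
the span of the values at $x$ of the principal symbols of elements of $B$. For
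small $\xi$ let $\gamma_x(\xi)\in T^*\CC^n$ be the image of $(x,\xi)$ under the
time one Hamiltonian flow of $H$, and let $\exp_x(\xi)\in\CC^n$ be its
projection. Then $\gamma_x$ is a holomorphic immersion, and the derivative of
$\exp_x$ at $0$ is $a(x)$.

\begin{lemma}\label{jets}
Suppose that the functions $\sigma\circ\gamma_x$ with $\sigma\in\ee$ realise all
finite jets at some small $\xi_0$. Then $S(x)=\CC[\xi]$.
\end{lemma}

\begin{proof}
The space $S(x)$ is graded, and it is stable under each
$\partial/\partial\xi_i$ because $[x_i,B]\subseteq B$. Suppose that its part of
degree $j$ is a proper subspace of the forms of degree $j$. This part is killed
by a nonzero constant coefficient operator $P(\partial_\xi)$ which is homogeneous
of order $j$. Then $P$ kills all of $S(x)$: if $s\in S(x)$ is homogeneous of
degree $k\ge j$, all derivatives of order $k-j$ of the form $Ps$ vanish.

For homogeneous $\sigma\in\ee$, the homogeneous terms of the Taylor series of
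$\sigma\circ\gamma_x$ at $0$ are scalar multiples of the values at $x$ of the
symbols $\{H,\cdot\,\}^k\sigma$, so they lie in $S(x)$. Thus $P$ kills every
function $\sigma\circ\gamma_x$, which contradicts the hypothesis.
\end{proof}

\begin{lemma}\label{conductor}
For each $j$, the zero set of the ideal
$I_j=\{g\in\calo:gW^{\le j}\subseteq E\}$ is contained in $Z$.
\end{lemma}

\begin{proof}
If $a(x)$ is invertible then $\exp_x$ is locally biholomorphic near $0$, and
Lemma \ref{jets} applies with $\sigma\in u\calo$ at a small $\xi_0$ where
$u(\exp_x\xi_0)\ne0$. The symbols of a given order of elements of $B$ form an
$\calo$-module. By Nakayama's lemma, the Nullstellensatz and induction on the
order, we get $(\det a)^kW^{\le j+2}\subseteq B$ for some $k$.

Now $(\ad x_1)^2$ maps $W^{\le j+2}$ onto $W^{\le j}$, so Lemma \ref{difference}
gives $u^2(\det a)^kW^{\le j}u\subseteq E$. As
$u^{j+1}W^{\le j}\subseteq W^{\le j}u$, it follows that $I_j\ne0$. If $T\in E$ is
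a first order operator with symbol $Y$ then $[T,gX]=Y(g)X+g[T,X]$, so $I_j$ is
stable under $Y$. Lemma \ref{stable} completes the proof.
\end{proof}

\begin{prop}\label{corner}
If $a(x)\ne0$ for every $x\in Z$ then $u^2Wu\subseteq E$.
\end{prop}

\begin{proof}
By Lemma \ref{conductor}, $\ee$ realises all finite jets of functions at any point
of $T^*\CC^n$ which does not lie over $Z$. For every $x$ there is a small $\xi_0$
with $\exp_x\xi_0\notin Z$. Indeed we can take $\xi_0=0$ if $x\notin Z$, while if
$x\in Z$ then $\exp_x$ is not constant. So $S(x)=\CC[\xi]$ for all $x$ by Lemma
\ref{jets}, and $B=W$ by Nakayama's lemma and induction on the order. Now apply
Lemma \ref{difference}.
\end{proof}

\subsection{Associative subalgebras of $E$}

We use Herstein's theorem that a simple ring $S$ of characteristic not two, with
or without an identity, has no Jordan ideals other than $0$ and $S$
\cite[Chapter 1]{He}.

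\begin{lemma}\label{jordan}
Let $I$ be a nonzero right ideal and $I'$ a nonzero left ideal of $W$, and
suppose that $II'\subseteq E$. Then $EII'\subseteq E$ and $II'E\subseteq E$.
\end{lemma}

\begin{proof}
Put $S=II'$. If $s\in S$ is nonzero then $I'sI$ is a nonzero two-sided ideal of
$W$, so $SsS=IWI'=S$. Thus $S$ is a simple ring. The elements $st+ts$ with
$s,t\in S$ span a nonzero Jordan ideal of $S$, and hence span $S$.

For $X\in E$ and $s,t\in S$ we have
\[
X(st+ts)=[X,st]-[s,[X,t]]+sXt+tXs.
\]
The last two terms lie in $SWS\subseteq S$, so the right hand side lies in $E$.
Therefore $XS\subseteq E$, and $SX\subseteq E$ because $[X,S]\subseteq E$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{criterion}]
Let $\mathcal A$ be the unital associative algebra generated by $E$. Consider the
right ideal $I=\mathcal Au^2W$ and the left ideal $I'=Wu\mathcal A$. Proposition
\ref{corner} and repeated use of Lemma \ref{jordan} show that $II'\subseteq E$.
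It remains to prove that $I=I'=W$.

The right ideal $I$ is stable under $\ad E$. So $I\cap\calo$ is a nonzero ideal
which is stable under the symbols of first order operators in $E$, and its zero
set lies in $Z$. Hence the characteristic variety of $W/I$ lies over the finite
set $Z$. It is also invariant under the Hamiltonian flow of $H$, because
$[L,I]\subseteq I$. It is therefore contained in
\[
\{(x,\xi):x\in Z,\ a(x)\xi=0\},
\]
which has dimension less than $n$. By Bernstein's inequality, the characteristic
variety of a nonzero finitely generated $W$-module has dimension at least $n$
\cite[\S2.3]{HTT}. So $I=W$, and in the same way $I'=W$.
\end{proof}

\subsection{Zeros of the diffusion matrix}

The next lemma is needed only when $m=n=2$. Note that the symbols of all first
order operators in $E$ vanish on the finite invariant set $Z$.

\begin{lemma}\label{zero}
Assume \eqref{standing}. Let $o\in Z$ satisfy $a(o)=0$, and suppose that the
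linear parts at $o$ of the symbols of first order operators in $E$ fill up
$\gl_n$. Then $b(o)$ is a multiple of $\dv a(o)$.
\end{lemma}

\begin{proof}
Take $o=0$, with maximal ideal $\mm$, and let $U_k$ be the span of the monomials
$x^\alpha\partial^\beta$ with $|\beta|\le2$ and $|\alpha|-|\beta|\ge k$. Bracketing
with a first order operator in $E$ preserves $U_k$, and acts on $U_k/U_{k+1}$
through the linear part of its symbol. We have $L\in U_{-1}$ and
\[
U_{-1}/U_0\cong\big((\CC^n)^*\otimes\mathrm{Sym}^2\CC^n\big)\oplus\CC^n
\]
as $\gl_n$-modules, the components of $L$ being the linear part of $a/2$ and the
vector $b(0)$. The equivariant maps from the first summand to the second are the
multiples of the divergence. Suppose that $b(0)$ is not a multiple of $\dv a(0)$.
By complete reducibility, the submodule generated by $L$ cannot then be the graph
of a map on a submodule of the first summand. So there are $X\in E$ and a nonzero
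constant vector field $v$ with $X-v\in U_0$.

Choose a first order operator $T_0\in E$ whose symbol has linear part
$\sum x_i\partial_i$. Applying $\prod_{k=0}^{N-1}(\ad T_0-k)$ to $X$ gives an
element $X_1+X_2$ of $E$, where $X_1$ is a first order operator whose symbol $Y$
is nonzero at $0$, and $X_2\in U_N\subseteq\mm^NW^{\le2}$.

Take $N$ large, and let $\chi\in\calo$ be nonzero at $0$ and vanish to high order
at the other points of $Z$. For $g\in I_1$ and $T\in W^{\le1}$ we then have
$[X_2,\chi gT]\in I_2W^{\le2}\subseteq E$, by Lemma \ref{conductor}. Hence $E$
contains
\[
[X_1,\chi gT]=\chi Y(g)T+g\big(Y(\chi)T+\chi[X_1,T]\big),
\]
so $I_1$ is stable under the vector field $\chi Y$. This field is nonzero at $0$
and the zero set of $I_1$ is finite, so $0$ is not a zero of $I_1$. But then
$0\notin Z$, which is a contradiction.
\end{proof}

\section{Proof of the theorems}

We now check (C1)--(C4) for $h=h^1$ in the cases (A) and (B) of Theorem
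\ref{drift}. In case (A) we make a complex linear change of coordinates so that
$a$ is the identity matrix. We often use the following dimension count. Suppose
that an algebraic condition involves the coefficients and a point of a variety of
dimension $r$, and that for each fixed point it has codimension at least $s$ in
the space of coefficients. Then for general coefficients it holds on a set of
dimension at most $r-s$, and nowhere if $s>r$.

\subsection{Critical points of the sensor}

Let $a$ be the identity matrix and let $0$ be a critical point of $h$, with
maximal ideal $\mm$. Suppose that the eigenvalues $\lambda_i$ of the Hessian
there are linearly independent over $\QQ$. In suitable orthonormal coordinates
\[
h\equiv h(0)+\frac12\sum_i\lambda_ix_i^2+\sum_{|\alpha|=3}C_\alpha x^\alpha
\pmod{\mm^4}.
\]
We call the critical point \emph{good} if in addition all the numbers
\[
c_\alpha=C_\alpha\Big(1+\sum_i
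\frac{\alpha_i\lambda_i}{\alpha\cdot\lambda-2\lambda_i}\Big),\qquad|\alpha|=3,
\]
are nonzero. The factor in brackets is close to $4$ when all the $\lambda_i$ are
close to $1$. So the $3$-jets at a point which are critical but not good lie in
countably many subvarieties of codimension at least $n+1$. Hence every critical
point of a very general $h$ is good.

\begin{lemma}\label{good}
If $a$ is the identity matrix and $0$ is a good critical point of $h$, then
\textup{(C1)} holds, and $\vv$ spans the tangent space throughout a punctured
neighbourhood of $0$.
\end{lemma}

\begin{proof}
The derivation $\nabla h$ acts on $\mm/\mm^4$ with the distinct eigenvalues
$\alpha\cdot\lambda$. Its eigenvectors are the monomials $y^\alpha$ in elements
$y_i$ which satisfy
\[
y_i\equiv x_i-\sum_{|\alpha|=3}
\frac{C_\alpha\,\partial_i(x^\alpha)}{\alpha\cdot\lambda-2\lambda_i}\pmod{\mm^3},
\]
and substitution gives
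$h-h(0)\equiv\frac12\sum\lambda_iy_i^2+\sum c_\alpha y^\alpha$ modulo $\mm^4$.
Since $F+\CC$ is stable under $\nabla h$, every cubic form is the lowest order
term of an element of $F+\CC$.

If $\ell$ is a non-isotropic linear form then $\Gamma(\ell^k,\ell^3)$ is a nonzero
multiple of $\ell^{k+1}$, and such powers span the forms of degree $k+1$. By
induction every form of degree at least $3$ is a lowest order term. So the graded
Lie algebra $\vv_0$ spanned by the lowest order terms of elements of $\vv$
contains $\nabla(\mm^3)$. The gradients of cubic forms span the tangent space at
every point of the unit sphere, and the second assertion follows by compactness.

The gradients of all polynomials generate the Lie algebra of all vector fields.
This is clear for $n=1$. For $n\ge2$ they give the constant fields, and the
symmetric matrices generate $\gl_n$. The fields of degree $k\ge2$ form the sum of
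two non-isomorphic irreducible $\gl_n$-modules, consisting of the divergence free
fields and the multiples of the Euler field, and $x_1^k\partial_1$ lies in
neither.

At a point $z\ne0$ the ideal $\mm^3$ realises all finite jets of functions, so
$\vv_0$ realises all $3$-jets of vector fields at $z$. Choose finitely many
homogeneous elements of $\vv_0$ whose $3$-jets at $z$ span. By rescaling, elements
of $\vv$ with these lowest order terms have spanning $3$-jets at $\epsilon z$ for
small $\epsilon\ne0$. This proves (C1).
\end{proof}

Condition (C1) is witnessed by the nonvanishing of $\det a$ and of one determinant
of jets, and these depend polynomially on $(G,h)$. Lemma \ref{good} applies to
$G=(\mathrm{Id}\;\,0)$, so (C1) holds in case (B) as well as in case (A).

\begin{lemma}\label{zeros}
In case \textup{(B)} the matrix $a$ has no zeros if $m\ge3$. If $m=n=2$ it has
finitely many, and at each of them the linear parts of $\nabla h$ and
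$\nabla h_1$ generate $\gl_2$.
\end{lemma}

\begin{proof}
If $m\ge3$, the $n\times m$ matrices with isotropic rows form an irreducible
variety of codimension $n$, on which the first two rows are not always
orthogonal. So $GG^T=0$ is a condition of codimension greater than $n$.

If $m=n=2$, regard the columns of $G$ as vector fields $G_1,G_2$ and put
$X_\pm=G_1\pm iG_2$. Then
\[
\Gamma(\varphi,\psi)=\tfrac12(X_+\varphi\,X_-\psi+X_-\varphi\,X_+\psi),
\]
so $a(0)=0$ exactly when $X_+(0)=0$ or $X_-(0)=0$. Each of these defines a linear
subspace of codimension two. By symmetry it is enough to find one example with
$X_+(0)=0$ in which the two linear parts generate $\gl_2$. Take
$X_+=x_2\partial_1+x_1\partial_2$, $X_-=\partial_1$ and $h=x_1$. Then $h_1=x_2$,
$\nabla h=x_2\partial_1+\frac12x_1\partial_2$ and
$\nabla h_1=\frac12x_1\partial_1$, as required.
\end{proof}

\begin{lemma}\label{c4}
Condition \textup{(C4)} holds in both cases.
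\end{lemma}

\begin{proof}
A general $h$ has $(d-1)^n\ge2$ critical points, and these avoid the finitely many
zeros of $a$. Put $\Delta=\sum a_{ij}\partial_i\partial_j$. It is enough to show,
for distinct points $o,o'$ where $a\ne0$, that
\[
dh(o)=dh(o')=0,\qquad \Delta h(o)=\Delta h(o')
\]
are $2n+1$ independent linear conditions on $h$. In case (B) we have $d\ge5$, so
the $2$-jets at $o$ and $o'$ can be prescribed freely.

In case (A) the first $2n$ conditions are independent since $d\ge3$. Let $t$ be an
affine function with $t(o)=0$ and $t(o')=1$, and let $\ell,\ell'$ be affine
functions vanishing at both points. The cubics
\[
t^2(3-2t),\qquad \ell\,t(1-t),\qquad \ell\ell'(1-2t)
\]
are critical at both points, with opposite Hessians there. Their Hessians at $o$
span all quadratic forms, so one of them violates the last condition.
\end{proof}

\subsection{Behaviour at infinity}

\begin{lemma}\label{c2}
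Condition \textup{(C2)} holds in both cases.
\end{lemma}

\begin{proof}
Put $e=d_G$, with $e=0$ in case (A), and $r=d+2e-2$. For each $k_0$ it is an open
condition that the parts of degree $d+kr$ of the $h_k$ with $k\ge k_0$ have no
common zero except the origin. So one example suffices. Let $G$ have entries
$G_{ii}=x_i^e$ and all other entries zero, and let $h=\sum c_ix_i^d$ with all
$c_i\ne0$. With $t_i=c_ix_i^r$, the form $h_k$ is a nonzero multiple of
$\sum_ic_ix_i^dt_i^k$.

Suppose that these forms vanish at $x\ne0$ for all $k\ge k_0$. Let $t$ be a
nonzero value of one of the $t_i$, and let $J=\{i:t_i=t\}$. By the Vandermonde
determinant,
\[
0=\sum_{i\in J}c_ix_i^d=t\sum_{i\in J}x_i^{2-2e}.
\]
This is impossible if $e=1$. If $e\ne1$ it is impossible when the ratios
$|c_{i+1}/c_i|$ are large enough, since $|x_i|=|t/c_i|^{1/r}$ and one term of the
sum then dominates the others.
\end{proof}

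\subsection{Invariant subvarieties}

If (C3) fails, the locus where $\vv$ does not span the tangent space has an
irreducible component $V$ of dimension $r\ge1$. Every element of $\vv$ is tangent
to $V$, and $V\ne\CC^n$ by (C1).

\begin{prop}\label{c3A}
Condition \textup{(C3)} holds in case \textup{(A)}.
\end{prop}

\begin{proof}
By Lemma \ref{good} it suffices to show that $V$ contains a critical point of $h$.
Let $\tilde V$ be the closure in $\PP^n\times\mathrm{Grass}_r(\CC^n)$ of the set of
pairs $(x,T_xV)$ with $x$ a smooth point of $V$, and let $\mathcal T$ be the
tautological subbundle on $\tilde V$. After homogenisation $dh$ gives a section of
$\mathcal T^*\otimes\calo_{\PP^n}(d-1)$. As $\mathcal T^*$ is globally generated,
the top Chern class of this bundle has degree at least $(d-1)^r\deg V>0$. So the
section vanishes at some point $(x,T)$ of $\tilde V$.

The homogenised vector field $\nabla h_k$ is a section of
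$\mathcal T\otimes\calo_{\PP^n}(d_k-1)$, and $dh(\nabla h_k)=h_{k+1}$. Thus the
homogenisations of all the $h_k$ with $k\ge1$ vanish at $x$. By (C2), $x$ lies in
$\CC^n$ and the common zero set of these $h_k$ is finite. This set is invariant
under $\nabla h$, so $\nabla h(x)=0$.
\end{proof}

The first step of the next proof is a transversality argument of the kind used by
Takens \cite{Ta}.

\begin{prop}\label{c3B}
Condition \textup{(C3)} holds in case \textup{(B)}.
\end{prop}

\begin{proof}
Fix $G$, a point $x$ and a value of $dh(x)$ for which $v=\nabla h(x)\ne0$. For
$k\ge1$ we have by induction
\[
dh_k(x)=2\,\partial^{k+1}h(x)(v,\dots,v,\cdot\,)+\cdots,
\]
where the omitted terms involve only derivatives of $h$ of order at most $k$. The
displayed term is a surjective linear function of the derivatives of order $k+1$.
So the condition that $dh_1(x),\dots,dh_{d-1}(x)$ fail to span has codimension
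$d-n>n$. The zeros of $\nabla h$ are zeros of all the $h_k$ with $k\ge1$, and are
finite in number by (C2). It follows that the vectors $\nabla h_k(x)$ span
$\im a(x)$ for all but finitely many $x$. In particular
\begin{equation}\label{char}
\im a(x)\subseteq T_xV\quad\text{for general }x\in V.
\end{equation}

Partition the space of $n\times m$ matrices $G_0$ into finitely many smooth
irreducible locally closed subsets on which $G_0G_0^T$ has constant corank. Let
$N$ be the one containing $G(x)$ for general $x\in V$. Let $k$ be this corank and
let $s$ be the codimension of $N$. The closed cone on which the corank is at least
$k$ meets the space of diagonal matrices in codimension $k$, so $s\ge k$. Since
$G$ is general we have $n-r\ge s$, while \eqref{char} gives $k\ge n-r$. Hence
$s=k=n-r\ge1$, and equality holds in \eqref{char}.

Thus at a general point of $V$ we have $G(x)\in N$, and $dG(x)$ maps the
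$r$-dimensional space $\im a(x)$ into $T_{G(x)}N$. These conditions on the $1$-jet
of $G$ have codimension $s+rs$. So for general $G$ they hold on a set of dimension
at most $n-s-rs<r$, which is a contradiction.
\end{proof}

\subsection{Completion of the proofs}

\begin{proof}[Proof of Theorem \ref{drift}]
We have verified (C1)--(C4). If $n\ge2$ then $F$ contains a nonzero ideal of
$\calo$ by Theorem \ref{ideal}.

If $n=1$ we are in case (A), with $h_1=(h')^2$ and $h_2=2(h')^2h''$. By
Proposition \ref{finite} the field $K$ contains $h''$, and it contains $h'h'''$
because it is stable under $\nabla h$. Let $o$ be a zero of $h'$; then
$h'''(o)\ne0$ since $o$ is good. No other zero $o'$ of $h'h'''$ satisfies
$h''(o')=h''(o)$. For zeros of $h'$ this is (C4). Zeros of $h'''$ occur only when
$d\ge4$, and then $h'(o)=0$, $h'''(o')=0$ and $h''(o)=h''(o')$ are three
independent linear conditions involving two points. So the finite map
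$(h'',h'h''')$ has a fibre consisting of one reduced point, and is birational onto
its image. Thus $K=\CC(x)$, and $F$ contains a nonzero ideal by Proposition
\ref{finite}.

In all cases, therefore, $E$ satisfies \eqref{standing}. The matrix $a$ has no
zeros except in case (B) with $m=n=2$. In that case $b=\dv a-f$ is not a multiple
of $\dv a$ at any zero of $a$, so by Lemmas \ref{zeros} and \ref{zero} no zero of
$a$ lies in $Z$. Theorem \ref{criterion} now gives $E=W$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
(i) By Theorem \ref{drift} there is a point $\tau\in\mathcal P$, with coordinates
algebraically independent over $\QQ$, for which $E=W$. The finitely many monomials
$x^\alpha\partial^\beta$ which occur in $L,h^1,\dots,h^p$ at $\tau$ then generate
$W$ as a Lie algebra. Each of them is a linear combination of iterated brackets of
$L,h^1,\dots,h^p$, and by linear algebra the coefficients can be taken in
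$\QQ(\tau)$. These are identities over the field of rational functions on
$\mathcal P$, so they remain true wherever their finitely many denominators are
nonzero. On this Zariski open set $E=W$.

(ii) The real polynomial $a=GG^T$ is a sum of squares, so it is not constant. Put
$L_0=\frac12a\partial^2+b\partial$ and $D=[L_0,x]=a\partial+b$. For
$\varphi\in\calo$ direct calculation gives
\begin{align*}
L_0\circ\varphi&=\varphi L_0+\varphi'D+\tfrac12a\varphi'',\\
D^2&=2aL_0+a'D+(ab'+b^2-a'b),\\
[L_0,D]&=a'L_0+\tfrac12a''D+(\tfrac12ab''+bb'-\tfrac12a''b).
\end{align*}
So the left $\calo$-module spanned by the operators $L_0^k$ and $DL_0^k$ with
$k\ge0$ is stable under left multiplication by $L_0$. It therefore contains the
associative algebra generated by $\calo$ and $L_0$, and hence contains $E$. The
spanning operators have distinct orders, so every first order operator in this
module has leading coefficient divisible by $a$. Thus $\partial\notin E$.
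\end{proof}

\section{Some applications}

Combining Theorems \ref{main} and \ref{drift} with the theorem of Hazewinkel and
Marcus quoted in the introduction, we obtain

\begin{corollary}
For the systems in Theorem \ref{main}\textup{(i)} and Theorem \ref{drift}, every
homomorphism from the estimation algebra to the Lie algebra of smooth vector
fields on a finite-dimensional manifold is zero.
\end{corollary}

This is the algebraic half of the argument of \cite{HMS}. To deduce the
nonexistence of finite-dimensional filters for a particular system one must also
justify the homomorphism principle for it, which is an analytic question not
addressed here.

In case (A) the proof of Theorem \ref{drift} makes no use of the lower order terms
of $L$, so it also gives

\begin{corollary}
Let $h$ be a very general polynomial of degree $d\ge3$ in $n$ variables. Then for
every $X\in W^{\le1}$ the two elements $\partial_1^2+\dots+\partial_n^2+X$ and $h$
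generate $W$ as a Lie algebra.
\end{corollary}

We end with two examples.

\begin{ex}
\textbf{The weak cubic sensor.} Let $n=1$, $G=1$ and $h=x+\epsilon x^3$ with
$\epsilon\ne0$. Both complex critical points of $h$ are good, so (C1) holds, and
(C2) and (C3) are clear. The field $K$ contains $h''=6\epsilon x$. By Proposition
\ref{finite} and Theorem \ref{criterion} we have $E=W_1$ for every polynomial
drift. The case of zero drift is one of the classical examples; see \cite{Ha}.
\end{ex}

\begin{ex}\label{quadratic}
\textbf{Quadratic and separable sensors.} Let $G$ be the identity matrix, $f=0$
and $p=1$. If $h$ is a general quadratic polynomial then $L$ and $h$ are invariant
under reflection through the critical point of $h$, so $E\ne W_n$. Thus Theorem
\ref{drift} does not extend to $d=2$. If instead $n\ge2$ and $h=\sum_ix_i^d$, then
$E$ is fixed pointwise by permutations of the coordinates. So in every degree some
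hypothesis of generality on the sensor is needed.
\end{ex}

\end{document}
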